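\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[comma,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}

\title{Broken arrows in typical states: Hardy-Unruh chains \\ and the threshold for full nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
\citet{JJ} showed that the pure two-qubit states with which \citet{Hardy} and \citet{Unruh} break a chain of conditionals form one large family. We ask how much mixing arguments of this kind can survive, and find two sharp thresholds. Let two $d$-dimensional systems and an $r$-dimensional environment be in a uniformly random pure state. With probability one, the state of the two systems breaks a Hardy-Unruh chain if and only if $r^3 \le 2d-2$. Chains that branch do much better. For all $r \le 2d-2$, with probability tending to one as $d$ grows, a single copy of the state is fully nonlocal: it satisfies finitely many conditionals that no assignment of outcomes satisfies at all. This range cannot be extended even by one. From $r = 2d-1$ on, almost surely no pair of local outcomes is excluded.
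\end{abstract}

\section{Introduction} \label{intro}

A local hidden-variable theory can sometimes be refuted using only a list of which outcomes are possible and which are not. In the example of \citet{Unruh}, inspired by \citet{Hardy}, measurements on a pair of particles satisfy
\begin{equation}
P_0 \to P_1, \quad P_1 \to P_2, \quad P_2 \to P_3, \quad P_0 \not\to P_3 ,
\label{chain}
\end{equation}
where $P_0$ and $P_2$ are propositions about Alice's results and $P_1$ and $P_3$ are about Bob's. \citet{JJ} call this a Hardy-Unruh chain with a broken arrow. They show that Hardy's and Unruh's states belong to the same family, stress how generic this family is, and identify the probability of the offending outcome with the violation of a CHSH-type inequality. That probability is at most about $0.09$.

There is a stronger kind of argument, in which \emph{every} assignment of outcomes violates one of the conditionals. A state admitting such an argument is called \emph{fully nonlocal}. Equivalently, it yields an all-versus-nothing proof, wins a pseudo-telepathy game, or produces correlations with zero local content \citep{Liu}.

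For pure states a good deal is known about both kinds of argument. Hardy's works for all entangled two-qubit states except the maximally entangled ones. Full nonlocality was long known only for maximally entangled states. Recently \citet{Renner} reformulated it in terms of state exclusion and established it for a class of non-maximally entangled pure states in every dimension $d \ge 3$, and for sufficiently many copies of any entangled pure state \citep[see also][]{Lalonde}. Theirs is the work closest to ours.

Much less is known for mixed states. No mixed two-qubit state runs Hardy's argument \citep{Kar}. \citet{GM} treat mixed states close to pure Hardy states, but give up the exact conditionals. One can make mixed examples by hand, for instance by taking the tensor product of a pure example with an arbitrary mixed state, but such states are exceptional among the states of their rank. We know of no earlier determination of the ranks at which \emph{typical} states admit either argument.

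We use the standard model of a typical mixed state \citep{ZS,ASY}. Take a uniformly random unit vector in $\C^d \otimes \C^d \otimes \C^r$, with $d \ge 2$, and trace out the last factor. The resulting state $\rho$ has rank $r$ almost surely, as long as $r \le d^2$. We prove the following.

\medskip\noindent
\textbf{Result 1.} \emph{If $r^3 \le 2d-2$, then with probability one $\rho$ breaks the chain in Eq.~(\ref{chain}), with projective measurements. If $r^3 > 2d-2$, then with probability one it breaks no such chain, of any length, with any measurements.}

\medskip\noindent
\textbf{Result 2.} \emph{There is a sequence $p_d \to 1$ such that, for every $r \le 2d-2$, the state $\rho$ is fully nonlocal with probability at least $p_d$. If $r \ge 2d-1$, then with probability one $\Tr \rho(E \otimes F) > 0$ for all nonzero positive operators $E$ and $F$.}

\medskip
The first half of Result 2 is our main result. The second half is a known dimension count, and shows that the first is optimal. In high dimension, then, a typical state supports the strongest form of Bell's theorem as soon as it can exclude any pair of outcomes at all.

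In Section~\ref{prelim}, we fix the framework. In Section~\ref{HU}, we prove Result 1. In Section~\ref{FN}, we construct branching chains of conditionals from a geometrical property of the kernel of $\rho$. In Section~\ref{geom}, we prove that typical states have this property. Section~\ref{concl} draws some consequences.

\section{Preliminaries} \label{prelim}

Alice and Bob each choose from finitely many measurements. A measurement is a finite list of positive operators on $\C^d$, called \emph{effects}, that sum to $\one$. A pair of outcomes with effects $E$ and $F$ has probability $\Tr\rho(E \otimes F)$. We say it is \emph{excluded} if this is zero, which happens exactly when
\begin{equation}
\ran E \otimes \ran F \subseteq \ker\rho .
\label{zero}
\end{equation}
For propositions tested by yes-no measurements on opposite sides, $P \to Q$ means that `$P$ and not $Q$' is excluded.

Following \citet{JJ}, we picture a local hidden-variable theory as a raffle. A \emph{ticket} lists one outcome for each of Alice's measurements on one half and one outcome for each of Bob's on the other. Call a ticket \emph{permitted} if it shows no excluded pair. A raffle simulating the quantum correlations can only contain permitted tickets. A broken arrow means that some possible pair of outcomes is on no permitted ticket. A state is \emph{fully nonlocal} if there are measurements for which no ticket is permitted.

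To describe the random state, let $g = (g_{jst})$ be an $r \times d \times d$ array of independent standard complex Gaussians ($\E|g_{jst}|^2 = 1$). Put
\begin{equation}
|g_j\rangle = \sum_{s,t} g_{jst}\,|s\rangle \otimes |t\rangle, \qquad
W = \sum_{j=1}^r |g_j\rangle\langle g_j|, \qquad \rho = W/\Tr W .
\end{equation}
We reserve $\E$ for Gaussian expectations. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert-Schmidt norm, and $(d)_m = d(d+1)\cdots(d+m-1)$.

The second half of Result 2 can be settled at once \citep[cf.][]{Parthasarathy,WS}. Nonzero product vectors, up to scale, form a variety of complex dimension $2d-2$. Requiring a given one to lie in $\ker \rho$ puts $r$ independent linear conditions on $g$. If $r > 2d-2$, the arrays $g$ for which $\ker\rho$ contains a nonzero product vector therefore lie in a proper subvariety, which has probability zero. By Eq.~(\ref{zero}), no pair of nonzero effects is then excluded. Every ticket made up of individually possible outcomes is permitted.

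\section{Hardy-Unruh states of arbitrary rank} \label{HU}

\subsection{Hardy-Unruh chain of conditionals}

Consider a chain $P_0 \to P_1 \to \dots \to P_n$ that alternates between the two parties, with $n \ge 3$ odd and $P_0 \not\to P_n$. If $P_0 \not\to P_3$, we have an instance of Eq.~(\ref{chain}). Otherwise we can drop $P_1$ and $P_2$ and repeat. So we only need to treat $n=3$, as observed by \citet{MF}. Contraposition reverses the chain, so we can assume that it starts with Alice.

Let $M_j$ be the $d \times d$ matrix with entries $g_{jst}$. In this section only, we represent Bob's effects by their complex conjugates. The pair $(E,F)$ is then excluded exactly when $a^\dagger M_j b = 0$ for all $j$, all $a \in \ran E$ and all $b \in \ran F$. We claim that $\rho$ breaks a chain if and only if there are vectors $a$ and $b$ with
\begin{equation}
a^\dagger M_i M_j^\dagger M_k\, b = 0 \ \text{ for all } i,j,k, \qquad a^\dagger M_i\, b \neq 0 \ \text{ for some } i .
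\label{cubic}
\end{equation}

Suppose Eq.~(\ref{chain}) holds, with effects $E_0, F_1, E_2, F_3$ for the answers `yes'. The broken arrow gives $a \in \ran E_0$ and $b \in \ran(\one - F_3)$ with $a^\dagger M_i b \ne 0$ for some $i$. The three conditionals then give, in turn:
\begin{enumerate}
\item Every $M_i^\dagger a$ is orthogonal to $\ran(\one - F_1)$, and hence lies in $\ran F_1$.
\item Every $M_j M_i^\dagger a$ is orthogonal to $\ran(\one - E_2)$, and hence lies in $\ran E_2$.
\item Every $M_j M_i^\dagger a$ is orthogonal to every $M_k b$.
\end{enumerate}
This is Eq.~(\ref{cubic}). Conversely, given Eq.~(\ref{cubic}), we obtain Eq.~(\ref{chain}) by letting $E_0$, $F_1$, $E_2$ and $F_3$ project onto $\C a$, the span of the $M_i^\dagger a$, the span of the $M_jM_i^\dagger a$, and $b^\perp$, respectively.

\subsection{Constructing Hardy-Unruh states}

Eq.~(\ref{cubic}) has $r^3$ equations in $2d-2$ unknowns, which suggests Result 1. To prove it we have to deal with the adjoints, with degenerate solutions, and with the inequality.

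Replace $M_j^\dagger$ by an independent matrix $N_j$, and write $u$ for the row vector $a^\dagger$. The equations become
\begin{equation}
u M_i N_j M_k\, b = 0 \quad \text{for all } i,j,k .
\label{cubicN}
\end{equation}
By Chevalley's theorem, the set of $(M,N)$ for which there is a solution with some $uM_ib \ne 0$ is constructible. So either this set or its complement lies in the zero set of a nonzero polynomial. Such a polynomial remains nonzero when we substitute $N_j = M_j^\dagger$, and then vanishes with probability zero. It therefore suffices to decide the question for generic $(M,N)$.

Say that a pair $(u,b)$ of nonzero vectors, each taken up to scale, has \emph{type} $(p,q)$ if the $uM_i$ span $p$ dimensions and the $M_kb$ span $q$ dimensions. For fixed $b$, the map $M \mapsto (M_1b,\dots,M_rb)$ is a linear surjection onto the $d \times r$ matrices, among which those of rank $q$ have codimension $(r-q)(d-q)$. For generic $M$, the set of $b$ with a given $q$ thus has dimension at most
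\begin{equation}
f(q) = d-1-(r-q)(d-q),
\end{equation}
where a negative dimension means that the set is empty. The same holds for $u$. In particular, $p,q \ge 1$. For a fixed pair of type $(p,q)$, Eq.~(\ref{cubicN}) puts exactly $pq$ independent linear conditions on each $N_j$. So for generic $(M,N)$, solutions of type $(p,q)$ can only exist if
\begin{equation}
f(p) \ge 0, \qquad f(q) \ge 0, \qquad rpq \le f(p)+f(q) \le 2d-2 .
\label{count}
\end{equation}
Up to exchanging $p$ and $q$, there are four cases:
\begin{enumerate}
\item $p \le r-2$. Then $r \ge 3$, and $f(p) \ge 0$ gives $p \ge (d+1)/2$. Also $q \ge 2$, either for the same reason or because $q \ge r-1$. Hence $rpq \ge 3(d+1)$, which is impossible.
\item $p=q=r-1$. As $f(r-1) = r-2$, we would need $r(r-1)^2 \le 2r-4$, which is impossible.
\item $p=r$ and $q=r-1$, so that $r \ge 2$. Then $r^2(r-1) \le d+r-3$. This gives $2d-2 \ge r^3 + (r-2)(r^2-2) \ge r^3$.
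\item $p=q=r$. Then Eq.~(\ref{count}) says that $r^3 \le 2d-2$.
\end{enumerate}
So generically there is no solution if $r^3 > 2d-2$.

Now let $r^3 \le 2d-2$. Eq.~(\ref{cubicN}) cuts the projective variety of product vectors with at most $r^3$ hyperplanes. Its solution set is therefore nonempty and has dimension at least $2d-2-r^3$. We show that the solutions with $uM_ib=0$ for all $i$ form a set of smaller dimension.

Those of type $(r,r)$ lie in the hypersurface $uM_1b=0$, so for generic $N$ they have dimension at most $2d-3-r^3$. For those of type $(r,r-1)$, the vector $b$ ranges over at most $r-2$ dimensions and $u$ lies in the hyperplane $uM_1b=0$ (generically $M_1$ is invertible). They have dimension at most $(r-2)+(d-2)-r^2(r-1)$. This falls short of $2d-2-r^3$ by
\[
d+2-r-r^2 \ \ge\ \tfrac12 (r-2)(r^2-2) + 1 \ >\ 0 .
\]
Type $(r-1,r)$ is symmetric. So some solution has $uM_ib \neq 0$ for some $i$. This proves Result 1.

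\section{Fully nonlocal states} \label{FN}

\subsection{Branching chain of conditionals}

Let $a_j \otimes b_j$, with $j$ in a finite set of labels, be product vectors in $\ker\rho$, with $|a_j|=|b_j|=1$. Suppose that in each of Alice's measurements the outcome $j$, if present, has an effect proportional to $|a_j\rangle\langle a_j|$, and likewise for Bob with $|b_j\rangle\langle b_j|$. Whichever measurements they choose, we then have
\begin{equation}
\text{Alice finds } j \ \to\ \text{Bob does not find } j .
\label{branch}
\end{equation}
If Bob's measurement has more than two outcomes, the consequent is a disjunction. This is the sense in which the chain branches.

We show that such conditionals rule out every ticket whenever $\rho$ has the following property. Let $\mathcal{X}$ be the set of Hermitian $d \times d$ matrices $X$ with $\Tr X = 0$ and $\|X\|_2 = 1$.

\medskip\noindent
\textbf{Quadrant property.} \emph{For all $X,Y \in \mathcal X$ there is a product vector $a \otimes b \in \ker\rho$ with $\langle a|X|a\rangle > 0$ and $\langle b|Y|b\rangle > 0$.}

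\subsection{Constructing the measurements} \label{meas}

The inequalities in the quadrant property are strict and $\mathcal X \times \mathcal X$ is compact. So finitely many vectors $a_j \otimes b_j$ suffice for all pairs $(X,Y)$. Fix such a list. For every set $I$ of labels such that
\begin{equation}
\one = \sum_{j \in I} w_j\, |a_j\rangle\langle a_j| \quad \text{for some } w_j \ge 0,
\label{povm}
\end{equation}
choose one such decomposition and give it to Alice as a measurement. Do the same for Bob.\footnote{Supplying a measurement for every set of outcomes that can support one is a symmetric version of the construction in \citet[Theorem 2]{Renner}. The duality used in the next paragraph is familiar from state exclusion \citep{BJOP}.}

Take any ticket and let $U$ be the set of labels on Alice's half. The complement of $U$ does not satisfy Eq.~(\ref{povm}), for otherwise the ticket's entry for that measurement would lie outside $U$. By Farkas' lemma there is a Hermitian $X'$ with $\Tr X' > 0$ and $\langle a_j|X'|a_j\rangle \le 0$ for all $j \notin U$. Subtracting $(\Tr X'/d)\one$ and normalizing, we find $X \in \mathcal X$ with
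\[
\langle a_j|X|a_j\rangle \le 0 \quad \text{for all } j \notin U .
\]
(If $X'$ is a multiple of $\one$, then $U$ contains every label and any $X \in \mathcal X$ will do.) Bob's half gives $Y \in \mathcal X$ in the same way.

Some label $j$ has $\langle a_j|X|a_j\rangle > 0$ and $\langle b_j|Y|b_j\rangle > 0$. That label appears on both halves of the ticket, contrary to Eq.~(\ref{branch}). (The same argument, applied to an empty $U$, shows that each party does have a measurement.) So the quadrant property implies full nonlocality. In terms of Bell inequalities, every raffle satisfies
\begin{equation}
\sum_{I,I'} \Pr(\text{same label} \mid \text{Alice measures } I, \text{ Bob measures } I') \ \ge\ 1,
\label{bell}
\end{equation}
whereas for $\rho$ the left-hand side is $0$.

\subsection{States whose support comes close to a product state}

Unlike Result 1, the first half of Result 2 cannot hold with probability exactly one. With positive probability, the support of $\rho$ contains a vector $\psi$ at distance less than $1/d$ from a product $a \otimes b$ of unit vectors. Each of Alice's measurements has a nonzero effect $E$ with $\langle a|E|a\rangle \ge \Tr E/d$, since both sides sum to $1$ over the outcomes. Each of Bob's has a similar effect $F$. Then
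\[
\big|(E \otimes F)^{1/2}\psi\big| \ \ge\ \sqrt{\Tr E\, \Tr F}\,\big(1/d - |\psi - a \otimes b|\big) \ >\ 0,
\]
so the ticket listing these outcomes is permitted.

\section{Geometry of the product vectors in the kernel of a random state} \label{geom}

It remains to show that the quadrant property holds with probability tending to one. Adding further vectors $g_j$ only shrinks the kernel, so from now on we set
\[
r = 2d-2 .
\]
At this rank there are as many equations as unknowns, so we cannot move a product vector within the kernel to suit a given $X$ and $Y$. Instead we study how these product vectors are distributed.

Write $x = a \otimes b$ for a product of unit vectors and $dx = da\,db$ for the uniform probability measure. For $X,Y \in \mathcal X$, put
\begin{equation}
\xi = d\,\langle a|X|a\rangle, \qquad \eta = d\,\langle b|Y|b\rangle .
\end{equation}
We construct a measure $\nu$ concentrated very near the kernel. We then show that $\xi$ and $\eta$ are asymptotically independent under $\nu$, simultaneously for all $X$ and $Y$, and that each has a fair chance of being positive.

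\subsection{A measure concentrated near the kernel} \label{near}

Define $T: \C^d \otimes \C^d \to \C^r$ by $(Tx)_j = \langle g_j|x\rangle$. Then $\ker T = \ker\rho$ and $|Tx|^2 = \langle x|W|x\rangle$. Let $\varepsilon = d^{-18}$ and
\begin{equation}
\nu(dx) = \Lambda_x\, dx, \qquad \Lambda_x = \varepsilon^{-r}\exp\big(-(\varepsilon^{-1}-1)\,|Tx|^2\big).
\end{equation}
For fixed $x$, $\Lambda_x$ is a probability density with respect to the law of $g$. Under the reweighted law, the components of $Tx$ have variance $\varepsilon$, while the restriction of $T$ to $x^\perp$ is still a standard Gaussian matrix.

Let $J_x$ be the restriction of $T$ to $(a^\perp \otimes b) \oplus (a \otimes b^\perp)$. This subspace of $x^\perp$ has dimension $2d-2$, so $J_x$ is a square matrix. Call $x$ \emph{good} if $J_x$ is invertible and
\begin{equation}
|Tx| \le d^{-8}, \qquad \|T\| \le d^2, \qquad \|J_x^{-1}\| \le d^2 .
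\label{good}
\end{equation}

Under the reweighted law, each of these bounds fails with probability at most $2/d$. For the first two this is Markov's inequality, since $|Tx|^2$ has mean $\varepsilon r$ and $\|T\|_2^2$ has mean at most $rd^2$. For the third, note that the squared distance from a column of $J_x$ to the span of the other columns is exponential with mean $1$. So with probability at least $1-r/d^2$, all these distances are at least $1/d$. Their reciprocals are the norms of the rows of $J_x^{-1}$, whence $\|J_x^{-1}\| \le d\sqrt r \le d^2$. Integrating over $x$, we find
\begin{equation}
\E\,\nu\{x \text{ not good}\} \le 6/d .
\label{bad}
\end{equation}

Every good $x$ is close to a product vector in the kernel. Write $w = u \otimes b + a \otimes v$, with $u \perp a$ and $v \perp b$, and consider the continuous map
\[
w \ \mapsto\ -J_x^{-1}\big(Tx + T(u \otimes v)\big).
\]
On the ball $|w| \le d^{-5}$, its values have norm at most $d^2(d^{-8}+d^2d^{-10}) \le d^{-5}$. By Brouwer's theorem it has a fixed point. At this point $T\big((a+u) \otimes (b+v)\big) = 0$, and
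\begin{equation}
d\,\langle a+u|X|a+u\rangle \ge \xi - 3d^{-4}, \qquad d\,\langle b+v|Y|b+v\rangle \ge \eta - 3d^{-4}.
\label{newton}
\end{equation}
So for each $X$ and $Y$, it suffices to find a good $x$ at which $\xi$ and $\eta$ both exceed $3d^{-4}$.

\subsection{The moments of this measure}

The fluctuations of the two reduced states are described by
\[
R_A = d^{-2}(\Tr_B W - rd\,\one), \qquad R_B = d^{-2}(\Tr_A W - rd\,\one).
\]
There is an absolute constant $C_0$ such that, with probability tending to one,
\begin{equation}
\|R_A\| \le C_0/\sqrt d, \qquad \|R_B\| \le C_0/\sqrt d .
\label{R}
\end{equation}
Indeed, for a fixed unit vector $a$, the number $\langle a|\Tr_B W|a\rangle$ is a sum of $rd$ independent exponential variables with mean $1$. By Bernstein's inequality, for $t \ge 1$ it deviates from $rd$ by more than $td^{3/2}$ with probability at most $2e^{-c_0td}$, where $c_0>0$ is an absolute constant. The unit sphere has a $\frac14$-net of at most $9^{2d}$ points, and the norm of a Hermitian matrix is at most twice the largest absolute value of its quadratic form on the net. A union bound with a large constant $t$ gives Eq.~(\ref{R}).

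Put $\alpha = \Tr(XR_A)$ and $\beta = \Tr(YR_B)$. If Eq.~(\ref{R}) holds, then $|\alpha|,|\beta| \le C_0$. The heart of the proof is the statement that, for all fixed integers $k,l \ge 0$,
\begin{equation}
\sup_{X,Y \in \mathcal X}\ \Big| \int \xi^k\eta^l\, d\nu - \int(\xi-\alpha)^k da \int(\eta-\beta)^l db\, \Big| \ \longrightarrow\ 0
\label{moments}
\end{equation}
in probability as $d \to \infty$. In proving this, we let implied constants depend on $k$ and $l$, but never on $X$ or $Y$.

We expand $\Lambda_x$ in Wick products.\footnote{See \citet[Ch.~3]{Janson} for Wick products, and \citet{ST} for their use in the study of random zeros.} For centered, jointly Gaussian variables $f_1,\dots,f_n$, these are defined by
\begin{equation}
\wick{f_1\cdots f_n} \ = \sum_{\mathcal P} (-1)^{|\mathcal P|} \prod_{\{i,j\} \in \mathcal P} \E(f_if_j) \prod_{i \text{ unpaired}} f_i ,
\label{wickdef}
\end{equation}
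where $\mathcal P$ runs over all collections of disjoint pairs. The definition extends linearly to homogeneous polynomials in the entries of $g$ and $\bar g$. In particular, $\wick{|Tx|^{2m}} = (-1)^m m!\,L_m^{(r-1)}(|Tx|^2)$, where $L_m^{(r-1)}$ is a Laguerre polynomial. With $\theta = 1-\varepsilon$, the generating function of these polynomials gives
\begin{equation}
\Lambda_x = \sum_{m \ge 0} \frac{(-\theta)^m}{m!}\ \wick{\langle x|W|x\rangle^m},
\label{series}
\end{equation}
and Wick's theorem gives
\begin{equation}
\E\big(\wick{\langle x|W|x\rangle^m}\ \wick{\langle y|W|y\rangle^n}\big) = \delta_{mn}\, m!\,(r)_m\, |\langle x|y\rangle|^{2m}.
\label{cov}
\end{equation}
Since $\theta<1$, the series converges in $L^2$.

We first dispose of its tail. Since $\int |\langle a|a'\rangle|^{2m}da' = m!/(d)_m$, we have
\[
\gamma_m := \frac{(r)_m}{m!}\iint |\langle x|y\rangle|^{2m}dx\,dy = \frac{(r)_m\, m!}{(d)_m^2},
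\qquad
\frac{\gamma_{m+1}}{\gamma_m} = \frac{(r+m)(m+1)}{(d+m)^2}.
\]
For $r = 2d-2$, the denominator of the last fraction exceeds the numerator by $m+(d-1)^2+1$. So $\gamma_m$ is decreasing in $m$. For fixed $m$ it is $O(d^{-m})$.

Let $m_0 = 2(k+l)+18$, and let $\Lambda_x^>$ be the sum of the terms with $m > m_0$ in Eq.~(\ref{series}). As $\|X^{\otimes k} \otimes Y^{\otimes l}\|_2 = 1$,
\[
\sup_{X,Y}\Big|\int \xi^k\eta^l \Lambda^>_x\,dx\Big| \ \le\ d^{k+l}\,\Big\| \int (|a\rangle\langle a|)^{\otimes k} \otimes (|b\rangle\langle b|)^{\otimes l}\, \Lambda_x^>\,dx \Big\|_2 .
\]
Square the right-hand side, take the expectation using Eq.~(\ref{cov}), and bound the factor $|\langle a|a'\rangle|^{2k}|\langle b|b'\rangle|^{2l}$ by $1$. The result is at most
\begin{equation}
d^{2(k+l)}\sum_{m>m_0}\theta^{2m}\gamma_m \ \le\ d^{2(k+l)}\,\gamma_{m_0+1}/\varepsilon \ =\ O(1/d).
\label{tail}
\end{equation}

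This leaves the finitely many terms with $m \le m_0$. We use the identity
\begin{equation}
\int (|a\rangle\langle a|)^{\otimes n}da = \frac{1}{(d)_n}\sum_{\pi \in S_n} U_\pi ,
\label{sym}
\end{equation}
where $U_\pi$ permutes the tensor factors. The $m$th term of Eq.~(\ref{series}) then contributes
\begin{equation}
\frac{(-\theta)^m}{m!}\,\frac{d^{k+l}}{(d)_{k+m}(d)_{l+m}} \sum_{\pi,\sigma} \wick{D_{\pi\sigma}}
\ =\ \big(1+O(1/d)\big)\frac{(-1)^m}{m!} \sum_{\pi,\sigma} d^{-2m}\,\wick{D_{\pi\sigma}}
\label{term}
\end{equation}
to $\int \xi^k\eta^l d\nu$. Here $\pi \in S_{k+m}$ and $\sigma \in S_{l+m}$. The number $D_{\pi\sigma}$ is the complete contraction of $k$ copies of $X$, $l$ copies of $Y$ and $m$ copies of $W$, with Alice's indices joined according to $\pi$ and Bob's according to $\sigma$.

We picture $D_{\pi\sigma}$ as a graph with $2m$ vertices:
\begin{itemize}
\item Each copy of $W$ gives a vertex $g$ and a vertex $\bar g$, joined by an edge for their common index $j$.
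\item The permutation $\pi$ gives $m$ \emph{Alice edges}, which match the vertices $g$ with the vertices $\bar g$. Such an edge carries the matrix $X^p$, where $p \ge 0$ counts the $X$'s between two successive $W$'s on a cycle of $\pi$. In the same way $\sigma$ gives $m$ \emph{Bob edges}, carrying powers of $Y$.
\item A cycle without any $W$ gives a scalar factor $\Tr X^p$ or $\Tr Y^p$ with $p \ge 1$. Its absolute value is at most $1$.
\end{itemize}
Call an edge \emph{marked} if it carries a power $p \ge 1$. The matrix on a marked edge has Hilbert-Schmidt norm at most $1$. Call the graph \emph{elementary} if each connected component has two vertices and exactly one marked edge. This includes the empty graph, for $m=0$.

\subsection{Graphs that are not elementary}

We show that every graph that is not elementary satisfies\footnote{The technique, decoupling followed by repeated use of a noncommutative Khintchine inequality, is not new: see \citet{Kwapien}, \citet{HP} and \citet{BLNH}. Norm bounds in terms of cuts are familiar for graph matrices \citep{AMP}.}
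\begin{equation}
\E \sup_{X,Y}\ d^{-2m}\,\big|\wick{D_{\pi\sigma}}\big| = O\big(d^{-1/2}\log^m d\big).
\label{small}
\end{equation}

Let $h$ be the number of marked edges. Put a \emph{node} in the middle of each, holding the two indices of its matrix. The subdivided graph has $3m+h$ edges, which we call \emph{wires}. Declare each node to be \emph{left} or \emph{right}, in a way to be chosen below.

Remove the scalar factors and the matrices at the nodes. What remains is a matrix $K$ that does not depend on $X$ or $Y$. Its rows are labeled by the indices of the left nodes and its columns by those of the right nodes. The tensor products of the removed matrices on either side are vectors of norm at most $1$. Hence
\[
\sup_{X,Y}\big|\wick{D_{\pi\sigma}}\big| \le \big\|\wick{K}\big\| .
\]

Let $n = 2m$. Take independent copies $g^{(1)},\dots,g^{(n)}$ of the Gaussian array and realize $g$ as $n^{-1/2}\sum_i g^{(i)}$. Let $\tilde K$ be the matrix obtained from $K$ by using $g^{(i)}$ at the $i$th vertex. The differences $g^{(i)} - n^{-1/2}g$ are jointly independent of $g$, and the covariance of two different ones is $-1/n$ times the covariance of $g$. Applying Wick's theorem to these differences and comparing with Eq.~(\ref{wickdef}), we get $\E(\tilde K \mid g) = n^{-n/2}\,\wick{K}$. By Jensen's inequality,
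\[
\E\big\|\wick{K}\big\| \le n^{n/2}\,\E\|\tilde K\| .
\]

Next we use the following inequality, for independent standard complex Gaussians $\zeta_i$ and fixed $n_1 \times n_2$ matrices $B_i$:
\begin{equation}
\E\Big\|\sum_i \zeta_iB_i\Big\| \le 2\sqrt{\log(n_1+n_2)}\ \Big( \Big\|\sum_i B_iB_i^\dagger\Big\|^{1/2} + \Big\|\sum_i B_i^\dagger B_i\Big\|^{1/2} \Big).
\label{nck}
\end{equation}
It follows from \citet[Theorem 4.1.1]{Tropp}, applied to the real and imaginary parts of the $\zeta_i$. The two terms in parentheses are the norms of the matrices obtained by placing the $B_i$ side by side and on top of each other. In other words, $i$ becomes part of the column label or part of the row label.

Apply Eq.~(\ref{nck}) to $\tilde K$ one vertex at a time, conditioning on the arrays at the other vertices. All matrix sizes are polynomial in $d$. After $2m$ steps we have
\[
\E\|\tilde K\| = O(\log^m d)\, \max_{\tau}\|K_\tau\| .
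\]
Here $\tau$ runs over all ways of declaring each \emph{vertex} left or right. The matrix $K_\tau$ is not random. Its rows are labeled by the indices of all left vertices and nodes, its columns by those of all right ones, and its entries are products of Kronecker deltas, one for each wire.

Each index occurs in exactly one of these deltas. So $K_\tau$ is a tensor product with one factor for each wire. A \emph{cut} wire, with its ends on different sides, gives an identity matrix, of norm $1$. Any other wire gives a row or column vector of norm $\sqrt d$ or $\sqrt r$. If $c$ wires are cut, then
\[
\|K_\tau\| \le (2d)^{(3m+h-c)/2}.
\]
Eq.~(\ref{small}) follows if we can place the nodes so that $c \ge h-m+1$ for every $\tau$. There are three cases:
\begin{enumerate}
\item $h<m$. Any placement works, since $c \ge 0$.
\item $h>m$. Put the nodes on Alice edges to the left and those on Bob edges to the right. Let their numbers be $h_A$ and $h_B$. Of the $2m$ vertices, $2h_A$ are adjacent to a left node and $2h_B$ to a right node. So at least $2(h-m)$ are adjacent to both. On whichever side such a vertex is put, one of its two wires to a node is cut. Different vertices give different wires, so $c \ge 2(h-m) \ge h-m+1$.
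\item $h=m$. Every component has at least two vertices, so there are at most $m$ components. If none contained two nodes, there would be exactly $m$, each with two vertices and one node, and the graph would be elementary. So some component contains two nodes. Put them on different sides. A path between them contains a cut wire, so $c \ge 1$.
\end{enumerate}
This proves Eq.~(\ref{small}).

\subsection{Elementary graphs}

Assume that Eq.~(\ref{R}) holds and that $d$ is large. Regard $g$ as a vector in $\C^r \otimes \C^d \otimes \C^d$. Then $|g|^2 = rd^2 + d^2\Tr R_A \le 3d^3$. For an elementary graph, $d^{-2m}D_{\pi\sigma}$ is the product of its scalar factors and
\[
\prod_{i=1}^m \langle g|H_i|g\rangle, \qquad H_i = d^{-2}\,\one \otimes X^{p_i} \otimes \one \quad\text{or}\quad H_i = d^{-2}\,\one \otimes \one \otimes Y^{p_i},
\]
with all $p_i \ge 1$. Note that $\|H_i\| \le d^{-2}$. Moreover, $\langle g|H_i|g\rangle - \Tr H_i$ equals $\Tr(X^{p_i}R_A)$ or $\Tr(Y^{p_i}R_B)$. For $p_i = 1$ this is $\alpha$ or $\beta$. For $p_i \ge 2$ it is $O(d^{-1/2})$, because $X^{p_i}$ and $Y^{p_i}$ then have trace norm at most $1$.

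Now expand the Wick product by Eq.~(\ref{wickdef}). Each pairing joins the factors into strings $\langle g|H_{i_1}\cdots H_{i_s}|g\rangle$ and loops $\Tr(H_{i_1}\cdots H_{i_s})$. A string or loop with $s \ge 2$ has absolute value at most $3d^3d^{-2s} \le 3/d$. Group the pairings according to their strings and loops with $s \ge 2$. Within a group, each of the remaining factors is either left alone or paired with itself, and so contributes the bounded quantity $\langle g|H_i|g\rangle - \Tr H_i$. Therefore
\begin{equation}
\wick{\prod_i \langle g|H_i|g\rangle} \ =\ \prod_i\big(\langle g|H_i|g\rangle - \Tr H_i\big) + O(1/d).
\end{equation}

Up to errors $O(d^{-1/2})$, only the elementary graphs with all $p_i=1$ survive. In these, each $W$ either forms a $2$-cycle of $\pi$ with an $X$ and is fixed by $\sigma$, or forms a $2$-cycle of $\sigma$ with a $Y$ and is fixed by $\pi$. Suppose there are $i$ of the first kind and $j = m-i$ of the second. These $2$-cycles can be chosen in
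\[
\binom mi \frac{k!}{(k-i)!}\,\frac{l!}{(l-j)!} = m!\binom ki\binom lj
\]
ways. The remaining $X$'s are permuted arbitrarily among themselves. By Eq.~(\ref{sym}), their scalar factors sum to $\int\xi^{k-i}da + O(1/d)$. The same holds for the remaining $Y$'s. Summing Eq.~(\ref{term}) over $m \le m_0$, we find that the elementary graphs contribute
\[
\sum_{i=0}^k\sum_{j=0}^l \binom ki\binom lj(-\alpha)^i(-\beta)^j \int\xi^{k-i}da\int\eta^{l-j}db \ +\ O(d^{-1/2}).
\]
By the binomial theorem, the double sum is the product of integrals in Eq.~(\ref{moments}). Together with Eqs.~(\ref{tail}) and (\ref{small}), this proves Eq.~(\ref{moments}).

\subsection{From the moments to the quadrant property}

The shifts $\alpha$ and $\beta$ need not be small. We must check that they cannot push all the mass to negative values. We claim that there is a constant $\kappa>0$ such that, for large $d$, Eq.~(\ref{R}) implies
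\begin{equation}
\int_{\{\xi-\alpha\, \ge\, 1/30\}} da \ \ge\ \kappa \qquad \text{for all } X \in \mathcal X,
\label{anti}
\end{equation}
and likewise for $\eta - \beta$.

Take $d$ so large that $\|R_A\| \le \frac12$. Let $z \in \C^d$ be a complex Gaussian vector with covariance $\one+R_A$, and put $Z = \langle z|X|z\rangle - \alpha$. Since $\Tr X=0$, the variable $Z$ has mean zero. It has the form $\sum_i\lambda_i(e_i-1)$, where the $e_i$ are independent exponential variables with mean $1$ and the $\lambda_i$ are the eigenvalues of $(\one+R_A)^{1/2}X(\one+R_A)^{1/2}$. Its variance $V = \sum_i\lambda_i^2$ is at least $\frac14$, and its fourth moment is $3V^2+6\sum_i\lambda_i^4 \le 9V^2$.

H\"older's inequality gives $\E|Z| \ge \sqrt V/3$. The positive part of $Z$ therefore has mean at least $\sqrt V/6$. By the Paley-Zygmund inequality, $Z \ge 1/24$ with probability at least $1/144$.

The density of the law of $z$ with respect to the standard Gaussian law has second moment $\det(\one-R_A^2)^{-1} \le e^{2C_0^2}$. By the Cauchy-Schwarz inequality, the event $Z \ge 1/24$ thus has probability at least $2\kappa := 144^{-2}e^{-2C_0^2}$ under the standard law. Under that law, $a = z/|z|$ is uniform and
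\[
\xi - \langle z|X|z\rangle = \langle z|X|z\rangle\,\big(d/|z|^2-1\big).
\]
This tends to zero in probability, uniformly in $X$, since $\langle z|X|z\rangle$ has second moment $1$ and $|z|^2/d \to 1$ in probability. This proves Eq.~(\ref{anti}).

We can now finish the proof. By Eqs.~(\ref{bad}), (\ref{R}) and (\ref{moments}) and a diagonal argument, there are numbers $k_d \to \infty$ and $\delta_d \to 0$, and events $\Omega_d$ with probability tending to one, on which:
\begin{enumerate}
\item The points that are not good have $\nu$-measure at most $d^{-1/2}$.
\item Eq.~(\ref{R}) holds.
\item The supremum in Eq.~(\ref{moments}) is at most $\delta_d$ for all $k,l \le k_d$.
\end{enumerate}
We show that for large $d$ the quadrant property holds throughout $\Omega_d$. Suppose not. Then for infinitely many $d$ we can fix $g \in \Omega_d$ and $X,Y \in \mathcal X$ for which it fails.

Eq.~(\ref{sym}) gives $|\int\xi^kda| \le k!$, and hence $|\int(\xi-\alpha)^kda| \le e^{C_0}k!$. The same holds for $\eta-\beta$. So along a subsequence, the laws of $\xi-\alpha$ and $\eta-\beta$ under the uniform measure converge, weakly and in all moments, to laws $\mu$ and $\mu'$ with exponential tails. By Eq.~(\ref{anti}), both give mass at least $\kappa$ to the closed set $[1/30,\infty)$.

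By property 3, the total mass of $\nu$ tends to $1$, and the joint moments of $(\xi,\eta)$ under $\nu$ tend to those of $\mu \times \mu'$. Having exponential tails, this product law is determined by its moments. So the law of $(\xi,\eta)$ under $\nu$ converges weakly to $\mu \times \mu'$, and
\[
\liminf\ \nu\{\xi>1/60,\ \eta>1/60\} \ \ge\ \kappa^2 .
\]
By property 1, this set eventually contains a good point. By Eq.~(\ref{newton}), the kernel then contains a product vector on which both $X$ and $Y$ are positive. This contradicts the choice of $X$ and $Y$.

The quadrant property therefore holds with probability tending to one. By Section~\ref{meas}, Result 2 follows.

\section{Conclusion} \label{concl}

Our first finding concerns the size of the Hardy-Unruh family. It contains almost every state of rank $r$ when $r^3 \le 2d-2$, and almost none otherwise. The case $r=1$, $d=2$ is the one studied by \citet{JJ}. A typical state of rank $2$ joins the family at $d=5$, one of rank $3$ at $d=15$, and one of rank $4$ at $d=33$. \citet{MF} showed that every proof without inequalities with two settings per party contains a coarse-grained Hardy paradox, so the same threshold governs all such proofs.

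Our second finding is that these chains reveal only a small part of what exact conditionals can do. For $(2d-2)^{1/3} < r \le 2d-2$ and large $d$, a typical state breaks no Hardy-Unruh chain. Yet it rules out every raffle ticket, and violates the Bell inequality in Eq.~(\ref{bell}) as far as is algebraically possible. For example, let Alice and Bob each hold $n$ qubits of a random pure state, with $n$ large. They typically share a fully nonlocal state if there are at most $n$ other qubits. If there are $n+1$ or more, they almost surely have no proof without inequalities at all. Taking $r=d$, we also see that in a random pure state of three large systems of equal size, all three pairs are typically fully nonlocal.

The first half of Result 2 is asymptotic, and our proof gives no explicit rate for $p_d \to 1$. It also uses general measurements, which are projective only once local ancillas are added, and we have not tried to keep their number small. We leave open the thresholds for projective measurements on $\C^d$ itself and for a fixed number of settings greater than two.

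\end{document}
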